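\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\noindent}
\newcommand{\pe}[2]{\langle #1,#2\rangle}
\newcommand{\fin}{\hfill$\blacksquare$\bigskip}

\begin{document}

\title{{\bf A short proof of the characterization\\ of the Riesz distribution}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\n{\small {\bf Abstract}

\medskip
Hassairi, Lajmi and Zine (2008) characterized the Riesz distribution on a symmetric cone by the independence of $X+Y$ and the Cholesky quotient of $X$ by $X+Y$, assuming positive twice differentiable densities. Ko\l odziejek (2016) shortened the proof and required only positive continuous densities. We give a simpler proof under this weaker hypothesis. The quotient is unchanged when one element of the triangular group acts on both $X$ and $Y$, and this reduces the theorem to Jensen's equation.

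\medskip
\n{\it Keywords:} Symmetric cone, triangular group, division algorithm, Riesz distribution, Jensen's equation}

\section{Introduction}

By a theorem of Lukacs (1955), two independent positive nondegenerate random variables whose sum and ratio are independent must be gamma distributed, with a common scale. For positive definite matrices, the ratio depends on the choice of a division algorithm, usually the square root or the Cholesky decomposition. Olkin and Rubin (1962), and Casalis and Letac (1996) on symmetric cones, obtained the Wishart distribution under the extra assumption that the law of the quotient is orthogonally invariant. Bobecka and Weso\l owski (2002) assumed smooth positive densities instead, and obtained the same distribution for the square root algorithm. Hassairi, Lajmi and Zine (2008) then found that the Cholesky algorithm leads to a larger family, the Riesz distributions of Hassairi and Lajmi (2001). Their theorem is the subject of this note.

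The original proof solves two functional equations by differentiating them on the cone and on the triangular group. The simplest proof known to us is that of Ko\l odziejek (2016), which also covers other division algorithms. Following Ger, Misiewicz and Weso\l owski (2013), he compares the densities at $(x,y)$ and at $(\lambda x,\lambda y)$, $\lambda>0$. This gives a Pexider equation and determines the densities along rays. To pass from rays to the whole cone, he returns to the initial equation, takes a limit at the vertex, and obtains a second Pexider equation, of multiplicative type. He reduces it to a Cauchy equation which is solved in Ko\l odziejek (2015).

We make the first comparison with all the elements $t$ of the triangular group, and the second stage becomes unnecessary. Since $(x,y)$ and $(tx,ty)$ have the same Cholesky quotient, independence implies at once that $\log f_X(tx)-\log f_X(x)$ is affine in $x$. The single map $x\mapsto 2x$ then identifies the scale parameter, and what remains of the density is a character of the group. No derivative of a density and no limit at the vertex are taken, and the only functional equations involved are those of Jensen and of the logarithm. The method is specific to the Cholesky algorithm, because it needs the division maps to form a group.

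The individual ingredients are known. The invariance of the Cholesky quotient is classical (see Kamiya, Takemura and Kuriki (2006), Section 5.1). The principle that the conditional law of $X$ given $X+Y$ determines both densities up to a common exponential factor goes back to Patil and Seshadri (1964). A homothety is used to remove such a factor in Ko\l odziejek (2016), and in the study of invariant exponential families by Ishi and Ko\l odziejek (2019), who build on Casalis (1991). The characters of the triangular group are given in Garrig\'os (2001) and Ko\l odziejek (2015). Our contribution is to apply the invariance under the whole group directly to the independence condition. None of these results is assumed below: we rely only on basic facts from Faraut and Kor\'anyi (1994), cited as [FK]. We work on an arbitrary irreducible symmetric cone and point out what the notions mean for matrices.

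\section{Riesz distributions}

Let $E$ be a simple Euclidean Jordan algebra with unit $e$, dimension $n$, rank $r$, Peirce constant $d$ and scalar product $\pe{x}{y}=\mathrm{tr}(xy)$. Its symmetric cone $\Omega$ consists of the elements with positive eigenvalues. We write
$$L(x)y=xy,\qquad P(x)=2L(x)^2-L(x^2),\qquad x\Box y=L(xy)+[L(x),L(y)].$$
For an idempotent $c$, the eigenspaces of $L(c)$ are denoted by $E(c,\lambda)$, $\lambda=0,\frac12,1$. Multiplication by an element of $E(c,\frac12)$ sends $E(c,0)\oplus E(c,1)$ into $E(c,\frac12)$, and $E(c,\frac12)$ into $E(c,0)\oplus E(c,1)$ ([FK], Proposition IV.1.1).

Fix a Jordan frame $(c_1,\dots,c_r)$, with Peirce decomposition $E=\bigoplus_{i\le j}E_{ij}$ and principal minors $\Delta_1,\dots,\Delta_r=\det$. The generalized power of exponent $s\in\R^r$ is
$$\Delta_s=\Delta_1^{s_1-s_2}\cdots\Delta_{r-1}^{s_{r-1}-s_r}\Delta_r^{s_r}.$$
For real $m$, we write $s+m=(s_1+m,\dots,s_r+m)$, so that $\Delta_{s+m}=\Delta_s\det^m$.

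The triangular group $T$ consists of the linear maps
\begin{equation}\label{tri}
t=\tau_1\cdots\tau_{r-1}\,P\Big(\sum_{i=1}^r\alpha_ic_i\Big),\qquad
\tau_j=\exp(2z_j\Box c_j),\quad z_j\in\bigoplus_{k>j}E_{jk},\quad \alpha_i>0 .
\end{equation}
The last factor acts on $E_{ij}$ as multiplication by $\alpha_i\alpha_j$. In particular $2\,\mathrm{Id}\in T$. The group $T$ preserves $\Omega$. For each $v\in\Omega$ it contains exactly one element $t_v$ with $t_ve=v$, and $v\mapsto t_v$ is continuous ([FK], Theorem VI.3.6 and Proposition VI.3.8). The Cholesky division algorithm is $g(v)=t_v^{-1}$. As $t\,t_v$ belongs to $T$ and sends $e$ to $tv$, we have
\begin{equation}\label{equi}
t_{tv}=t\,t_v\qquad(t\in T,\ v\in\Omega).
\end{equation}
Moreover, for $t$ as in (\ref{tri}) and $x\in\Omega$ ([FK], Propositions VI.3.10 and III.4.3),
\begin{equation}\label{pow}
\Delta_s(te)=\prod_{i=1}^r\alpha_i^{2s_i},\qquad \Delta_s(tx)=\Delta_s(te)\Delta_s(x),\qquad \mathrm{Det}\,t=(\det te)^{n/r},
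\end{equation}
where $\mathrm{Det}$ is the determinant of an endomorphism of $E$.

For real symmetric matrices, $d=1$ and the $\Delta_k$ are the leading minors. The elements of $T$ are the maps $x\mapsto \ell x\ell^*$, where $\ell$ is lower triangular with diagonal entries $\alpha_i>0$. If $v=\ell\ell^*$, then $g(v)x=\ell^{-1}x(\ell^{-1})^*$.

Now put $S=\{s\in\R^r:\ s_i>(i-1)\frac d2\text{ for all }i\}$ and
$$I(s,\sigma)=\int_\Omega e^{-\pe{\sigma}{x}}\Delta_{s-\frac nr}(x)\,dx\qquad(s\in\R^r,\ \sigma\in E).$$
When $\sigma\in\Omega$, this integral converges exactly for $s\in S$, and then
\begin{equation}\label{gam}
I(s,\sigma)=\Gamma_\Omega(s)\,\Delta_s(\sigma^{-1}),
\end{equation}
where $\Gamma_\Omega$ is the gamma function of the cone ([FK], Theorem VII.1.1 and Proposition VII.1.2). For $s\in S$ and $\sigma\in\Omega$, the Riesz distribution $R(s,\sigma)$ is the law on $\Omega$ with density $e^{-\pe{\sigma}{x}}\Delta_{s-\frac nr}(x)/I(s,\sigma)$.

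No other parameters give a finite integral. Earlier proofs also use this fact, and we include a verification.\bigskip

\n{\bf Lemma 2.1.} {\it If $I(s,\sigma)<\infty$, then $s\in S$ and $\sigma\in\Omega$.}\medskip

\n{\bf Proof.} Put $\theta=\sigma+\lambda e$, $\lambda\ge0$. Then $I(s,\theta)$ decreases with $\lambda$, so it is finite. Since $\theta\in\Omega$ for large $\lambda$, we get $s\in S$. Suppose that the least eigenvalue of $\sigma$ is $-\lambda_0\le 0$, and choose $\eta>0$ with $s-\eta\in S$. For $\lambda>\lambda_0$, (\ref{gam}) gives
$$I(s,\sigma)\ \ge\ I(s,\theta)=\frac{\Gamma_\Omega(s)}{\Gamma_\Omega(s-\eta)}\,(\det\theta)^{-\eta}\,I(s-\eta,\theta).$$
As $\lambda\downarrow\lambda_0$, $\det\theta$ tends to $0$ while $I(s-\eta,\theta)$ increases, a contradiction.\fin

\section{Characterization of the Riesz distribution}

In this section $X$ and $Y$ are independent random variables in $\Omega$ with densities $f_X$ and $f_Y$, and
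$$V=X+Y,\qquad U=g(V)X,\qquad D=\Omega\cap(e-\Omega).$$
The pair $(X,V)$ has density $f_X(x)f_Y(v-x)$. For fixed $v$, the linear substitution $x=t_vu$ and (\ref{pow}) show that $(U,V)$ has the density
\begin{equation}\label{dens}
F(u,v)=(\det v)^{n/r}f_X(t_vu)\,f_Y(t_v(e-u)),\qquad (u,v)\in D\times\Omega .
\end{equation}
For completeness we first recall the direct statement, with the proof of Hassairi, Lajmi and Zine (2008).\bigskip

\n{\bf Theorem 3.1.} {\it If $X\sim R(s,\sigma)$ and $Y\sim R(s',\sigma)$, then $U$ and $V$ are independent, $V\sim R(s+s',\sigma)$, and $U$ has the density
$$\frac{\Gamma_\Omega(s+s')}{\Gamma_\Omega(s)\Gamma_\Omega(s')}\,\Delta_{s-\frac nr}(u)\,\Delta_{s'-\frac nr}(e-u),\qquad u\in D.$$}

\n{\bf Proof.} By (\ref{pow}) and (\ref{gam}), the function (\ref{dens}) is the product of this expression and the density of $R(s+s',\sigma)$ at $v$.\fin

The main theorem is the converse. It contains Theorem 3.2 of Hassairi, Lajmi and Zine (2008), where the densities are twice differentiable.\bigskip

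\n{\bf Theorem 3.2.} {\it Assume that $f_X$ and $f_Y$ are continuous and strictly positive on $\Omega$. If $U$ and $V$ are independent, then $X\sim R(s,\sigma)$ and $Y\sim R(s',\sigma)$ for some $s,s'\in S$ and $\sigma\in\Omega$.}\bigskip

We deduce it from the following statement, proved in Section 4.\bigskip

\n{\bf Theorem 3.3.} {\it Let $a,b:\Omega\to\R$ be continuous. Suppose that, for each $t\in T$, the quantity
\begin{equation}\label{fe}
a(tx)-a(x)+b(ty)-b(y)\qquad (x,y\in\Omega)
\end{equation}
depends only on $x+y$. Then there are $p,p'\in\R^r$, $\sigma\in E$ and $C,C'\in\R$ such that
$$a(x)=\log\Delta_p(x)-\pe{\sigma}{x}+C,\qquad b(x)=\log\Delta_{p'}(x)-\pe{\sigma}{x}+C'.$$}

\n{\bf Proof of Theorem 3.2.} The function $F$ is positive and continuous. By independence,
$$F(u,v)F(u',v')=F(u,v')F(u',v)$$
almost everywhere, hence everywhere. So $F(u,v')/F(u,v)$ does not depend on $u$.

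Let $t\in T$ and $x,y\in\Omega$, and put $v=x+y$ and $u=g(v)x$. By (\ref{equi}) and (\ref{dens}),
$$\frac{f_X(tx)\,f_Y(ty)}{f_X(x)\,f_Y(y)}=\Big(\frac{\det v}{\det tv}\Big)^{n/r}\,\frac{F(u,tv)}{F(u,v)},$$
and the right side depends only on $t$ and $v$. Theorem 3.3 therefore applies to $a=\log f_X$ and $b=\log f_Y$. With $s=p+\frac nr$ and $s'=p'+\frac nr$, it gives
$$f_X(x)=e^{C}e^{-\pe{\sigma}{x}}\Delta_{s-\frac nr}(x),\qquad f_Y(x)=e^{C'}e^{-\pe{\sigma}{x}}\Delta_{s'-\frac nr}(x).$$
Both functions have integral $1$, so $s,s'\in S$ and $\sigma\in\Omega$ by Lemma 2.1.\fin

\section{Proof of Theorem 3.3}

We begin with the known description of the characters of $T$. As in Ko\l odziejek (2015), it comes from conjugation by a diagonal element. For matrices the point is simply that a shear $I+M$, with $M$ supported in one column below the diagonal, is conjugate by a positive diagonal matrix to its own square $I+2M$.\bigskip

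\n{\bf Proposition 4.1.} {\it Every continuous homomorphism $\chi:T\to(\R,+)$ has the form $\chi(t)=\log\Delta_p(te)$ with $p\in\R^r$.}\medskip

\n{\bf Proof.} Write $t$ as in (\ref{tri}), fix $j$, and put $N=2z_j\Box c_j$ and $q=P(e+c_j)\in T$. Since $z_j\in E(c_j,\frac12)$, for $x\in E(c_j,\lambda)$ we have
$$qx=4^\lambda x,\qquad Nx=(1+2\lambda)\,z_jx-2c_j(z_jx)\ \in\ E(c_j,\lambda-\tfrac12),$$
by the multiplication rules of Section 2 (here $E(c_j,-\frac12)=\{0\}$). Hence $q^{-1}Nq=2N$, and so $q^{-1}\tau_jq=\tau_j^2$. Thus $\chi(\tau_j)=2\chi(\tau_j)$, that is, $\chi(\tau_j)=0$.

It follows that $\chi(t)=\chi(P(\sum\alpha_ic_i))$. This is a continuous homomorphism of $(\alpha_1,\dots,\alpha_r)\in(0,\infty)^r$ into $\R$. It therefore equals $2\sum p_i\log\alpha_i$ for some $p\in\R^r$, which is $\log\Delta_p(te)$ by (\ref{pow}).\fin

\n{\bf Proof of Theorem 3.3.} For $t\in T$, put $a_t(x)=a(tx)-a(x)$ and $b_t(x)=b(tx)-b(x)$. Let $x,y\in\Omega$ and $m=\frac12(x+y)$. The pairs $(x,y)$, $(y,x)$ and $(m,m)$ have the same sum, so the hypothesis on (\ref{fe}) gives
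$$a_t(x)+b_t(y)=a_t(y)+b_t(x)=a_t(m)+b_t(m).$$
The first equality says that $b_t-a_t$ is constant. The second then becomes Jensen's equation $a_t(x)+a_t(y)=2a_t(m)$. Being continuous on the convex set $\Omega$, the functions $a_t$ and $b_t$ are thus affine, with the same linear part.

For $t=2\,\mathrm{Id}$, call this linear part $-\pe{\sigma}{x}$, and set $\varphi(x)=a(x)+\pe{\sigma}{x}$. Then $\varphi(2x)-\varphi(x)$ is constant. Consequently, for every $t\in T$, the affine function
$$x\longmapsto\varphi(tx)-\varphi(x)$$
takes the same value at $x$ and at $2x$. It is therefore a constant $\chi(t)$.

The identity $\varphi(tx)=\varphi(x)+\chi(t)$ shows that $\chi$ is a continuous homomorphism from $T$ into $\R$. By Proposition 4.1, $\varphi(te)=\varphi(e)+\log\Delta_p(te)$. Since $Te=\Omega$, this is the required formula for $a$. The same argument applies to $b$, with the same $\sigma$.\fin

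\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Bobecka, K. and Weso\l owski, J. (2002). The Lukacs--Olkin--Rubin theorem without invariance of the ``quotient''. {\it Studia Math.} 152, 147--160.
\item Casalis, M. (1991). Familles exponentielles naturelles sur $\R^d$ invariantes par un groupe. {\it Int. Stat. Rev.} 59, 241--262.
\item Casalis, M. and Letac, G. (1996). The Lukacs--Olkin--Rubin characterization of Wishart distributions on symmetric cones. {\it Ann. Statist.} 24, 763--786.
\item Faraut, J. and Kor\'anyi, A. (1994). {\it Analysis on Symmetric Cones}. Clarendon Press, Oxford.
\item Garrig\'os, G. (2001). Generalized Hardy spaces on tube domains over cones. {\it Colloq. Math.} 90, 213--251.
\item Ger, R., Misiewicz, J. and Weso\l owski, J. (2013). The Lukacs theorem and the Olkin--Baker equation. {\it J. Math. Anal. Appl.} 399, 599--607.
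\item Hassairi, A. and Lajmi, S. (2001). Riesz exponential families on symmetric cones. {\it J. Theoret. Probab.} 14, 927--948.
\item Hassairi, A., Lajmi, S. and Zine, R. (2008). A characterization of the Riesz probability distribution. {\it J. Theoret. Probab.} 21, 773--790. Theorem numbers refer to arXiv:0706.0679.
\item Ishi, H. and Ko\l odziejek, B. (2019). Characterization of the Riesz exponential family on homogeneous cones. {\it Colloq. Math.} 158, 45--57.
\item Kamiya, H., Takemura, A. and Kuriki, S. (2006). Star-shaped distributions and their generalizations. arXiv:math/0605600.
\item Ko\l odziejek, B. (2015). Multiplicative Cauchy functional equation on symmetric cones. {\it Aequationes Math.} 89, 1075--1094.
\item Ko\l odziejek, B. (2016). The Lukacs--Olkin--Rubin theorem on symmetric cones without invariance of the ``quotient''. {\it J. Theoret. Probab.} 29, 550--568. arXiv:1403.0236.
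\item Lukacs, E. (1955). A characterization of the gamma distribution. {\it Ann. Math. Statist.} 26, 319--324.
\item Olkin, I. and Rubin, H. (1962). A characterization of the Wishart distribution. {\it Ann. Math. Statist.} 33, 1272--1280.
\item Patil, G. P. and Seshadri, V. (1964). Characterization theorems for some univariate probability distributions. {\it J. Roy. Statist. Soc. Ser. B} 26, 286--292.
\end{list}}

\end{document}
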